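\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{$n$-Hereditary domains and two conjectures of Costa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative ring is an $(n,d)$-ring if its modules of type $\FP_n$ have projective dimension at most $d$; for $d=1$ these are the $n$-hereditary rings. Costa conjectured in 1994 that for all $n$ and $d$ there is an $(n,d)$-ring which is neither an $(n-1,d)$-ring nor an $(n,d-1)$-ring, and that the $(n,d)$-property can be tested on cyclic modules. We prove the first conjecture, with local domains as examples whenever $n\geq 2$ and $d\geq 1$. We disprove the second for all $n\geq 2$ and $d\geq 0$, and show that no bound on the number of generators repairs it. We also find a local domain whose finitely presented ideals are principal and which is not $n$-coherent for any $n$. The domains come from one construction, which attaches to a coherent local domain $A$ and a torsion-free $A$-module a local domain whose modules of type $\FP_n$ are described by the vanishing of $\Tor$ over $A$.
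\end{abstract}

\maketitle

\section*{Introduction}

Much of the homological algebra of a non-Noetherian ring is organized by the chain $\FP_0\supseteq\FP_1\supseteq\FP_2\supseteq\cdots$ of classes of modules whose resolutions begin with more and more finitely generated free modules. Costa \cite{Costa} called a ring an \emph{$(n,d)$-ring} if the modules in $\FP_n$ have projective dimension at most $d$. The $(0,1)$-domains are the Dedekind domains, and the $(1,1)$-domains are the Pr\"ufer domains. The $(n,1)$-rings, also called \emph{$n$-hereditary} \cite{BPa}, have a meaning in tilting theory. Bravo, Odaba\c{s}\i, Parra and P\'erez \cite{BOPP} extended the notion to Grothendieck categories, and showed that it describes exactly when the $\FP_n$-injective objects form a torsion class. That characterization treats each $n$ separately. It does not say whether different values of $n$ give different conditions, nor whether the conditions can be checked on ideals, as they can for $n\leq 1$. For commutative rings, these are instances of three old problems:
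\begin{itemize}
\item \emph{Costa's first conjecture} \cite{Costa}: for all $n,d\geq 0$ there is an $(n,d)$-ring which is neither an $(n-1,d)$-ring nor an $(n,d-1)$-ring.
\item \emph{Costa's second conjecture} (see \cite[\S 3.2]{KM04}): if every cyclic module of type $\FP_n$ has projective dimension at most $d$, then the ring is an $(n,d)$-ring.
\item \emph{The problem left open by Dobbs, Kabbaj and Mahdou} \cite{DKM}: if every ideal of type $\FP_{n-1}$ is of type $\FP_n$, is every module of type $\FP_n$ of type $\FP_{n+1}$?
\end{itemize}

The first conjecture was proved for $n\leq 2$ by Costa \cite{Costa}, Costa and Kabbaj \cite{CK} and Mahdou \cite{Mahdou}. Kabbaj and Mahdou \cite{KM02} settled $n=3$, using rings with zero-divisors; see \cite{AM} for an account of later attempts. Noncommutative examples have been reported by W.~Li and his collaborators (see \cite{Li}). As far as we know, the conjecture has been open for commutative rings when $n\geq 4$, and for domains when $n\geq 3$. The second conjecture is known for coherent rings and for some trivial extensions \cite[\S 3.2]{KM04}, and the third problem has a positive answer for $n=1$. A different question about these classes, their behaviour under polynomial extension, was recently answered in the negative by Pavlov and Dusman \cite{PD}.

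The purpose of this article is to settle the three problems. Our main result (Theorem \ref{theo:domains}) states that, for any integers $n\geq 2$, $d\geq 1$ and $r\geq 1$, there is a local domain $R$ with
\[
\sup\{\pd_R M\mid M\in \FP_j(R)\}=\begin{cases}\infty&\text{if } j<n,\\ d&\text{if } j\geq n,\end{cases}
\]
over which every finitely presented torsion-free module of rank at most $r$ is free. In particular, the finitely presented ideals of $R$ are principal, whatever $n$ and $d$ are. For $d=0$, where the only domains are fields, we obtain local rings with the analogous properties (Theorem \ref{theo:d=0}). There is also a version with $n=\infty$ (Theorem \ref{theo:infinite}). It follows that the first conjecture is true, and that the other two problems have a negative answer for every $n\geq 2$ (Corollaries \ref{corol:first}, \ref{corol:second} and \ref{corol:DKM}). Moreover, the hierarchy of $n$-hereditary categories is strict already for modules over local domains (Corollary \ref{corol:hereditary}). We do not decide the second conjecture for $n=1$ and $d\geq 2$.

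The difficulty in such examples is the upper bound, which concerns all modules of type $\FP_n$ over a ring that is far from coherent. We obtain it from a general result (Theorem \ref{theo:dictionary}). Given a coherent local domain $A$ and a torsion-free $A$-module $E$, we construct a local domain $R$ with a retraction onto $A$. A torsion-free $R$-module is of type $\FP_j$ precisely when it satisfies a transversality condition and $j$ groups $\Tor^A_i$ vanish. So the finiteness properties of $R$-modules can be prescribed by choosing $E$.

Several ingredients have predecessors. Pullback domains were used for this problem in \cite{Costa,CK}, and square-zero ideals with infinitely many generators in \cite{Mahdou}. Roos \cite{Roos} used trivial extensions by injective hulls to obtain commutative rings in which the chain $(\FP_n)$ stabilizes at a prescribed place. The use of local cohomology below, and especially the rings in Theorem \ref{theo:d=0}, follow his idea. Adjoining modules in order to destroy regular sequences is a familiar device in the theory of non-Noetherian grade (see \cite[Ch.~7]{Glaz}).

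\subsection*{Organization}

Section \ref{sec:prelim} fixes the terminology and records two facts about regular local rings. In Section \ref{sec:construction} we construct the domains $R(A,E)$ and describe their modules of type $\FP_n$. In Section \ref{sec:examples} we choose $A$ and $E$ and prove the existence theorems. The consequences for Costa's conjectures, $n$-coherent rings and $n$-hereditary categories are collected in Section \ref{sec:applications}.

\section{Preliminaries and terminology}\label{sec:prelim}

All rings are commutative with identity. Local rings are not assumed to be Noetherian. Projective and flat dimensions are denoted by $\pd$ and $\fd$, and $M^{(\N)}$ is the direct sum of countably many copies of $M$.

\subsection{Modules of type $\FP_n$.}\label{subsec:FPn}
A module $M$ over a ring $R$ is \emph{of type $\FP_n$} if there is an exact sequence
\[
F_n\longrightarrow\cdots\longrightarrow F_0\longrightarrow M\longrightarrow 0
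\]
with all $F_i$ finitely generated and free. These modules form the class $\FP_n(R)$, and $\FP_\infty(R):=\bigcap_n\FP_n(R)$. If $n\geq 1$ and $0\to L\to R^b\to M\to 0$ is exact, then $M$ is of type $\FP_n$ if and only if $L$ is of type $\FP_{n-1}$; see \cite[\S 2.1]{Glaz}. When $R$ is local, the sequence above can be chosen \emph{minimal}, that is, with all matrices having entries in the maximal ideal.

Over a domain, a finitely generated torsion-free module embeds in a finitely generated free module. Over a coherent domain it is therefore of type $\FP_\infty$.

\subsection{$(n,d)$-rings.}
For a class $\mathcal{C}$ of modules, put $\pd(\mathcal{C}):=\sup\{\pd C\mid C\in\mathcal{C}\}$. A ring $R$ is an \emph{$(n,d)$-ring} if $\pd(\FP_n(R))\leq d$. It is a \emph{weak $(n,d)$-ring} if every cyclic module of type $\FP_n$ has projective dimension at most $d$. It is \emph{$n$-coherent} if $\FP_n(R)=\FP_{n+1}(R)$, equivalently $\FP_n(R)=\FP_\infty(R)$. In \cite{DKM} this last property is called strong $n$-coherence.

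\subsection{Syzygies.}\label{subsec:syzygies}
A finitely generated module $N$ is an \emph{$s$-th syzygy} if there is an exact sequence $0\to N\to F_{s-1}\to\cdots\to F_0$ with all $F_i$ finitely generated and free. In that case
\begin{equation}\label{eq:shift}
\Tor_i(N,X)=0\quad\text{whenever } i\geq 1 \text{ and } i+s>\fd X.
\end{equation}
Over a local ring, $\Omega^sN$ denotes the $s$-th syzygy of $N$ in its minimal free resolution. Regular sequences in a local ring are always taken in the maximal ideal.

We use two published results about a finitely generated module $N$ over a regular local ring $A$ containing a field.
\begin{enumerate}[(a)]
\item If $\operatorname{depth}N_\p\geq\min(s,\operatorname{ht}\p)$ for all primes $\p$, then $N$ is an $s$-th syzygy \cite[Thm.~3.8]{EGbook}.
\item If $N$ is an $s$-th syzygy and is not free, then $N$ has rank at least $s$. This is the syzygy theorem of Evans and Griffith \cite{EG}.
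\end{enumerate}

\subsection{Lemma.}\label{lem:serre}
Let $A$ be a regular local ring containing a field, $s\geq 1$, and $N$ a finitely generated $A$-module. Suppose that $\Tor^A_1(N,A/I)=0$ for every ideal $I$ generated by a regular sequence of length at most $s$. Then $N$ is an $s$-th syzygy. If its rank is less than $s$, it is free.

\begin{proof}
We may assume $N\neq 0$. Let $\p$ be a nonzero prime and $t:=\min(s,\operatorname{ht}\p)$, and choose a regular sequence $a_1,\dots,a_t$ in $\p$. By hypothesis, the first Koszul homology of this sequence on $N$ vanishes. Hence the sequence is $N$-regular \cite[Cor.~1.6.19]{BH}, and $\operatorname{depth}N_\p\geq t$. Now apply (a) and (b) of \eqref{subsec:syzygies}.
\end{proof}

\subsection{Two modules from the \v{C}ech complex.}\label{subsec:cech}
Let $(A,\m,k)$ be a regular local ring with field of fractions $K$, and let $x_1,\dots,x_m$ be a regular sequence, with $m\geq 2$. The \v{C}ech complex
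\[
0\longrightarrow A=C^0\longrightarrow C^1\longrightarrow\cdots\longrightarrow C^m=A\big[(x_1\cdots x_m)^{-1}\big]\longrightarrow 0
\]
consists of flat modules and is exact except at $C^m$. Let $E_m\subseteq K$ be the image of $C^{m-1}\to C^m$, and let $H_m:=C^m/E_m$ be its cokernel, a local cohomology module of $A$. The complex gives flat resolutions of $E_m$ and $H_m$ of lengths $m-1$ and $m$. Since $k\otimes_AC^i=0$ for $i\geq 1$, we obtain
\begin{equation}\label{eq:cech}
\Tor^A_i(k,E_m)\neq 0\iff i=m-1,\qquad \Tor^A_i(k,H_m)\neq 0\iff i=m.
\end{equation}
It also follows that $\fd(K/E_m)\leq m$ and $\Tor^A_m(k,K/E_m)\neq 0$.

\section{Local domains induced from torsion-free modules}\label{sec:construction}

In this section we attach a local domain to a coherent local domain and a torsion-free module over it. The goal is Theorem \ref{theo:dictionary}, which describes the torsion-free modules of type $\FP_j$ over the new ring. By \eqref{subsec:FPn}, this describes all its modules of type $\FP_{j+1}$.

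\subsection{Setup.}\label{setup}
We fix a coherent local domain $(A,\m,k)$ which is not a field, its field of fractions $K$, and a torsion-free $A$-module $E$. We put
\[
Q:=(K\otimes_AE)/E,\qquad \bE:=(A\oplus E)^{(\N)},\qquad \bV:=K\otimes_A\bE .
\]
Let $w_1,w_2,\dots\in\bE$ be the canonical generators of the copies of $A$. Together with bases of the copies of $K\otimes_AE$, they form a basis of $\bV$, whose elements we regard as variables.

Let $\OO$ be the polynomial ring over $K$ in these variables, localized at the maximal ideal which they generate. Let $\n$ be the maximal ideal of $\OO$. Then $\OO=K\oplus\bV\oplus\n^2$. For $f\in\OO$, we write $f(0)$ for its component in $K$, and call its component in $\bV$ the \emph{linear part} of $f$. We define
\[
R=R(A,E):=A\oplus\bE\oplus\n^2\subseteq\OO,\qquad J:=\bE\oplus\n^2 .
\]

\subsection{}\label{subsec:basic}
Clearly $R$ is a subring of $\OO$, and $J$ is an ideal of $R$ with $R/J=A$ and $J^2\subseteq\n^2\subseteq J$. If $f\in R$ and $f(0)$ is a unit of $A$, then the linear part of $f^{-1}\in\OO$ is $-f(0)^{-2}$ times that of $f$, so $f^{-1}\in R$. Hence $R$ is a local domain with maximal ideal $\m\oplus J$. It has the same field of fractions as $\OO$, because $\n^2$ is a nonzero common ideal.

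As $\n^2$ is a $K$-vector space, every $A$-module $N$ satisfies
\begin{equation}\label{eq:torR}
\Tor^A_i(N,R)\cong\Tor^A_i(N,E)^{(\N)}\qquad (i\geq 1).
\end{equation}
If $N$ is torsion-free, then $\Tor^A_i(N,K/A)=0$ for all $i\geq 1$. In that case
\begin{equation}\label{eq:torQ}
\Ker(N\otimes_A\bE\to N\otimes_A\bV)\cong\Tor^A_1(N,\bV/\bE)\cong\Tor^A_1(N,Q)^{(\N)} .
\end{equation}

\subsection{Definition.}
Let $L$ be a finitely generated torsion-free $R$-module. Let $L\OO$ be the $\OO$-module generated by $L$ inside $L\otimes_R\operatorname{Frac}(R)$, and put $\overline{L}:=L/JL$. We say that $L$ is \emph{transversal} if $L\OO$ is a free $\OO$-module and the natural map $\overline{L}\to L\OO/\n L\OO$ is injective.

The image of this map spans its target over $K$. So if $L$ is transversal, then $\overline{L}$ is a torsion-free $A$-module, $K\otimes_A\overline{L}\cong L\OO/\n L\OO$, and $L$ and $\overline{L}$ have the same rank.

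\subsection{Proposition.}\label{prop:transversal}
Every finitely presented torsion-free $R$-module is transversal.

\begin{proof}
Write the module $L$ as the image of a matrix $\varphi\colon R^b\to R^s$, and let $z_1,\dots,z_c\in R^b$ generate the kernel of $\varphi$. Choose a variable $w$ among the $w_i$ which occurs neither in $\varphi$ nor in $z_1,\dots,z_c$. Let $(\OO_0,\n_0)$ be the local subring of $\OO$ defined in the same way as $\OO$, but without the variable $w$. Consider the $\OO_0$-linear map
\[
\delta\colon\OO\longrightarrow\OO_0,\qquad \delta(f):=\frac{\partial f}{\partial w}\Big|_{w=0}.
\]
It satisfies $\delta(w)=1$. The element $\delta(f)(0)$ is the coefficient of $w$ in the linear part of $f$, so it lies in $A$ when $f\in R$.

Let $P_0$ be the kernel of $\varphi$ on $\OO_0^b$; it contains $z_1,\dots,z_c$. We claim:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if } z\in P_0 \text{ and } z(0)\in A^b,\text{ then } z=\textstyle\sum_i g_iz_i\\
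\text{for some } g_i\in\OO_0 \text{ with } g_i(0)\in A.
\end{gathered}
\end{equation}
Indeed, the entries of $wz$ lie in $Aw+\n^2\subseteq R$, and $\varphi(wz)=0$. Hence $wz=\sum_i f_iz_i$ with $f_i\in R$. Applying $\delta$ gives $z=\sum_i\delta(f_i)z_i$, which proves the claim.

Any $z\in P_0$ satisfies the hypothesis of \eqref{eq:claim} after multiplication by a suitable nonzero element of $A$, which is a unit in $\OO_0$. So the $z_i$ generate $P_0$ over $\OO_0$.

Let $\Lambda$ be the $A$-submodule of the $K$-vector space $P_0/\n_0P_0$ generated by the classes of the $z_i$. Suppose that $z\in P_0$ and $z(0)=0$. Then \eqref{eq:claim} applies to $\lambda z$ for every $\lambda\in K$, so $\Lambda$ contains all $K$-multiples of the class of $z$. But $\Lambda$ embeds in a free $A$-module, while $K$ does not, because $A\neq K$. Thus $z\in\n_0P_0$. We have shown that $P_0/\n_0P_0\to K^b$ is injective. Consequently, a minimal generating set of $P_0$ is part of a basis of $\OO_0^b$.

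Since $\OO$ is flat over $\OO_0$, the kernel of $\varphi$ on $\OO^b$ is $P_0\OO$, a direct summand of $\OO^b$. Therefore $L\OO\cong\OO^b/P_0\OO$ is free, and $L\OO/\n L\OO=K^b/U$ with $U:=\{z(0)\mid z\in P_0\}$. On the other hand, $\overline{L}=A^b/\sum_iAz_i(0)$. By \eqref{eq:claim} we have $A^b\cap U=\sum_iAz_i(0)$, so $\overline{L}\to K^b/U$ is injective.
\end{proof}

The next result computes the syzygy of a transversal module.

\subsection{Proposition.}\label{prop:syzygy}
Let $L$ be a transversal $R$-module and $N:=\overline{L}$. Consider an exact sequence $0\to L'\to R^b\to L\to 0$, and let $N'$ be the kernel of the induced map $A^b\to N$. Then $L'$ is finitely generated if and only if $\Tor^A_1(N,Q)=0$. In this case $L'$ is transversal and $\overline{L'}\cong N'$.

\begin{proof}
Let $P'$ be the kernel of the surjection $\OO^b\to L\OO$, so that $L'=R^b\cap P'$. As $L\OO$ is free, $P'$ is a free direct summand of $\OO^b$. In particular $P'\cap\n^i\OO^b=\n^iP'$ for all $i$, and
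\[
P'/\n P'=\Ker(K^b\to K\otimes_AN)=K\otimes_AN'.
\]
Reduction modulo $J$ maps $L'$ onto $N'$. By Nakayama's Lemma over $\OO$, any subset of $L'$ whose image generates $N'$ generates $P'$ over $\OO$. In particular, $\n^2P'=\n^2L'\subseteq JL'$.

The kernel of the surjection $L'/JL'\to N'$ is $(P'\cap JR^b)/JL'$. We compute it by taking linear parts, which identifies $\n P'/\n^2P'$ with the subspace
\[
N'\otimes_A\bV=\Ker(\bV^b\to N\otimes_A\bV)
\]
of $\bV^b$. An element of $\n\OO^b$ lies in $JR^b$ exactly when its linear part lies in $\bE^b$. Hence
\[
(P'\cap JR^b)/\n^2P'=\Ker(\bE^b\to N\otimes_A\bV).
\]
For $y\in J$ and $z\in L'$, the linear part of $yz$ is the product of $z(0)$ with the linear part of $y$. Hence
\[
JL'/\n^2P'=\operatorname{Im}(N'\otimes_A\bE\to\bE^b)=\Ker(\bE^b\to N\otimes_A\bE).
\]
The quotient of these two modules is the kernel of $N\otimes_A\bE\to N\otimes_A\bV$. By \eqref{eq:torQ}, we get an exact sequence of $A$-modules
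\begin{equation}\label{eq:key}
0\longrightarrow\Tor^A_1(N,Q)^{(\N)}\longrightarrow L'/JL'\longrightarrow N'\longrightarrow 0 .
\end{equation}
Note that $N'$ is finitely presented, since $A$ is coherent and $N$ is finitely generated and torsion-free.

If $L'$ is finitely generated, then so is the left-hand term of \eqref{eq:key}. This forces $\Tor^A_1(N,Q)=0$.

Conversely, assume that $\Tor^A_1(N,Q)=0$. Then $L'/JL'\cong N'$, so $L'=L''+JL'$ for some finitely generated submodule $L''\subseteq L'$. As observed above, $L''$ generates $P'$ over $\OO$. Therefore
\[
L'=L''+J^2L'\subseteq L''+\n^2P'=L''+\n^2L''=L'',
\]
and $L'$ is finitely generated. Finally, $L'\OO=P'$ is free and $N'\to P'/\n P'$ is injective, so $L'$ is transversal.
\end{proof}

We can now prove the main result of this section.

\subsection{Theorem.}\label{theo:dictionary}
Let $R=R(A,E)$ be as in Setup \ref{setup}, let $L$ be a finitely generated torsion-free $R$-module, and let $1\leq j\leq\infty$. The following are equivalent:
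\begin{enumerate}[(i)]
\item $L$ is of type $\FP_j$.
\item $L$ is transversal, and $\Tor^A_i(\overline{L},Q)=0$ for all integers $i$ with $1\leq i\leq j$.
\end{enumerate}
If $L$ is of type $\FP_\infty$, then $\pd_RL=\pd_A\overline{L}$. Moreover, every finitely generated torsion-free $A$-module is isomorphic to $\overline{L}$ for some transversal $L$.

\begin{proof}
For $j=1$, the equivalence follows from Propositions \ref{prop:transversal} and \ref{prop:syzygy}. Let $2\leq j<\infty$. Either condition implies that $L$ is finitely presented. So, in the notation of Proposition \ref{prop:syzygy}, the module $L'$ is transversal with $\overline{L'}\cong N'$. Now $L$ is of type $\FP_j$ if and only if $L'$ is of type $\FP_{j-1}$, and $\Tor^A_i(N',Q)\cong\Tor^A_{i+1}(N,Q)$ for $i\geq 1$. The equivalence follows by induction, and hence holds also for $j=\infty$.

If $L$ is of type $\FP_\infty$, apply Proposition \ref{prop:syzygy} to each syzygy in the minimal free resolution of $L$. It shows that the reduction of this resolution modulo $J$ is a minimal free resolution of $\overline{L}$. The two resolutions have the same length.

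For the last assertion, let $N\subseteq K^s$ be a finitely generated $A$-submodule which spans $K^s$, and put $L:=NR\subseteq\OO^s$. Then $L\OO=\OO^s$, $L=N\oplus JL$ and $JL\subseteq\n\OO^s$. So $L$ is transversal and $\overline{L}\cong N$.
\end{proof}

Our lower bounds for projective dimensions will come from modules extended from $A$. The following lemma applies to $B=R$ with $\cc=\n^2$. It will also be used with $\cc=0$.

\subsection{Lemma.}\label{lem:extended}
Let $B$ be a local $A$-algebra with ideals $\cc\subseteq J$ such that $B=A\oplus J$ and $J^2\subseteq\cc$. Assume that $\cc$ is a $K$-vector space and that the $A$-module $J/\cc$ has a direct summand isomorphic to $A$. Let $N$ be a nonzero finitely presented $A$-module, $M:=N\otimes_AB$, and $j\geq 1$.
\begin{enumerate}[(i)]
\item If $\Tor^A_i(N,B)=0$ for $1\leq i<j$, then $M$ is of type $\FP_j$ and $\pd_BM\geq\min(j,\pd_AN)$.
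\item If $\Tor^A_i(N,B)=0$ for all $i\geq 1$, then $M$ is of type $\FP_\infty$ and $\pd_BM=\pd_AN$.
\item Suppose that $\pd_AN<\infty$, that $\Tor^A_i(N,B)=0$ for all $i\geq 1$ with $i\neq j$, and that $\Tor^A_j(N,B)$ is nonzero and annihilated by $\m$. Then $\pd_BM=\infty$.
\end{enumerate}

\begin{proof}
Let $G$ be the minimal free resolution of $N$. Under the hypothesis of (i), the complex $G\otimes_AB$ gives a minimal exact sequence
\[
G_j\otimes_AB\longrightarrow\cdots\longrightarrow G_0\otimes_AB\longrightarrow M\longrightarrow 0.
\]
Its $t$-th differential is nonzero for $1\leq t\leq\min(j,\pd_AN)$. This proves (i), and (ii) follows in the same way.

For (iii), we first show that $\fd_Bk=\infty$. A nonzero element of $\m$ acts as zero on $k$ and bijectively on $\cc$, so $\Tor^B_i(k,\cc)=0$ for all $i$. Hence $\Tor^B_i(k,B/\cc)=0$ for $i\geq 1$. The exact sequence $0\to J/\cc\to B/\cc\to A\to 0$ then gives
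\[
\Tor^B_{i+1}(k,A)\cong\Tor^B_i(k,J/\cc)\qquad(i\geq 0),
\]
where for $i=0$ we use that $k\otimes_BB/\cc\to k\otimes_BA$ is bijective. Since $J$ annihilates $J/\cc$, the $B$-module $A$ is a direct summand of $J/\cc$. By induction, $\Tor^B_i(k,A)\neq 0$ for all $i$.

Now put $T:=\Tor^A_j(N,B)$. As a $B$-module, $T$ is isomorphic to $\Tor^A_j(N,J)$. Multiplication by an element of $J$, viewed as a map $J\to J$, factors through the flat $A$-module $\cc$. So $J$ annihilates $T$, and the $B$-module $T$ is a nonzero direct sum of copies of $k$. The bounded complex of free modules $G\otimes_AB$ has exactly two nonzero homology modules, namely $M$ and $T$. Since $\fd_BT=\infty$, we conclude that $\fd_BM=\infty$.
\end{proof}

\section{Rings with prescribed dimensions for modules of type $\FP_n$}\label{sec:examples}

We now choose $A$ and $E$. The module $E$ will have two kinds of summands. A module from the \v{C}ech complex fixes the values of $n$ and $d$. Ideals generated by short regular sequences eliminate the non-free modules of small rank. Throughout this section, $k$ is an arbitrary field and
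\[
A_t:=k[x_1,\dots,x_t]_{(x_1,\dots,x_t)} .
\]

\subsection{}\label{subsec:ideals}
For a local domain $A$ and $s\geq 1$, let $\mathcal{S}_s(A)$ be the set of ideals generated by a regular sequence of length between $1$ and $s$. If $I\in\mathcal{S}_s(A)$, the Koszul complex shows that $\pd_AI\leq s-1$, and so $\fd_A(K/I)\leq s$. If $N$ is a torsion-free $A$-module, the exact sequence $0\to A/I\to K/I\to K/A\to 0$ gives
\begin{equation}\label{eq:KI}
\Tor^A_1(N,K/I)\cong\Tor^A_1(N,A/I).
\end{equation}

\subsection{Theorem.}\label{theo:domains}
Let $n\geq 2$, $d\geq 1$ and $r\geq 1$. There is a local domain $R$ containing $k$ with the following properties:
\begin{enumerate}[(i)]
\item $\pd(\FP_j(R))=\infty$ for $j<n$, and $\pd(\FP_j(R))=d$ for $j\geq n$. Moreover, $\FP_{n-1}(R)\neq\FP_n(R)=\FP_\infty(R)$.
\item Every finitely presented torsion-free $R$-module of rank at most $r$ is free. In particular, every finitely presented ideal is principal, and every module of type $\FP_2$ generated by $r$ elements has projective dimension at most $1$.
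\end{enumerate}

\begin{proof}
Put $m:=n+r$ and $A:=A_{m+d-1}$. Let $E_m$ be the module of \eqref{subsec:cech} for the sequence $x_1,\dots,x_m$, and define
\[
E:=E_m\oplus\bigoplus_{I\in\mathcal{S}_{r+1}(A)}I,\qquad R:=R(A,E).
\]
Then $Q=K/E_m\oplus\bigoplus_IK/I$, and $\fd_AQ\leq m$.

\smallskip
\emph{Modules of small rank.} Let $L$ be a finitely presented torsion-free $R$-module and $N:=\overline{L}$. By Theorem \ref{theo:dictionary}, the module $N$ is torsion-free of the same rank as $L$, and $\Tor^A_1(N,Q)=0$. By \eqref{eq:KI} and Lemma \ref{lem:serre},
\begin{equation}\label{eq:r+1}
N \text{ is an } (r+1)\text{-th syzygy},
\end{equation}
and $N$ is free if its rank is at most $r$. In that case, Theorem \ref{theo:dictionary} shows that $L$ is of type $\FP_\infty$ with $\pd_RL=0$, so $L$ is free. If a module of type $\FP_2$ is a quotient of $R^r$, then the kernel is finitely presented and torsion-free of rank at most $r$. This proves (ii).

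\smallskip
\emph{The upper bound.} Let $M\in\FP_n(R)$, and take an exact sequence $0\to L\to R^b\to M\to 0$. We may assume $L\neq 0$. The module $L$ is torsion-free of type $\FP_{n-1}$, and $n-1\geq 1$. So $N:=\overline{L}$ satisfies \eqref{eq:r+1}, and $\Tor^A_i(N,Q)=0$ for $1\leq i\leq n-1$. For $i\geq n$ we have $i+r+1>m\geq\fd_AQ$, so $\Tor^A_i(N,Q)=0$ by \eqref{eq:shift}. By Theorem \ref{theo:dictionary}, the modules $L$ and $M$ are of type $\FP_\infty$, and $\pd_RL=p$, where $p:=\pd_AN$.

Write $Q_0:=K/E_m$. Since $\Tor^A_i(N,Q_0)=0$ for all $i\geq 1$, we have
\[
k\otimes^{\mathbf{L}}_A(N\otimes_AQ_0)\simeq(k\otimes^{\mathbf{L}}_AN)\otimes_k(k\otimes^{\mathbf{L}}_AQ_0).
\]
The right-hand side has nonzero homology in degree $p+m$, by \eqref{subsec:cech}. The left-hand side has no homology above the global dimension $m+d-1$ of $A$. Hence $p\leq d-1$ and $\pd_RM\leq d$.

\smallskip
\emph{The lower bounds.} Let $s\geq r$ and $i\geq 1$. The ideals in $\mathcal{S}_{r+1}(A)$ have projective dimension at most $r$. So \eqref{eq:torR} gives
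\[
\Tor^A_i(\Omega^sk,R)\cong\Tor^A_{i+s}(k,E)^{(\N)}\cong\Tor^A_{i+s}(k,E_m)^{(\N)} .
\]
This module is annihilated by $\m$, and by \eqref{eq:cech} it is nonzero exactly when $i+s=m-1$.

Take first $s=m-1$. All these groups vanish, and $\pd_A\Omega^{m-1}k=d$. By Lemma \ref{lem:extended}(ii), the module $\Omega^{m-1}k\otimes_AR$ is of type $\FP_\infty$ and has projective dimension $d$.

Take next $s=r$. The only nonzero group occurs for $i=n-1$. By Lemma \ref{lem:extended}(i) and (iii), the module $\Omega^rk\otimes_AR$ is of type $\FP_{n-1}$ and has infinite projective dimension. By the upper bound, it is not of type $\FP_n$. This completes the proof of (i).
\end{proof}

For $d=0$ we replace $R(A,E)$ by a trivial extension.

\subsection{Theorem.}\label{theo:d=0}
Let $n\geq 2$ and $r\geq 1$. There is a local ring $B$ containing $k$ with the following properties:
\begin{enumerate}[(i)]
\item $\pd(\FP_j(B))=\infty$ for $j<n$, and every $B$-module of type $\FP_n$ is free.
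\item Every $B$-module of type $\FP_2$ generated by $r$ elements is free.
\end{enumerate}

\begin{proof}
Put $m:=n+r-1$ and $A:=A_m$, and let $H_m$ be the module of \eqref{subsec:cech} for $x_1,\dots,x_m$. Define
\[
W:=A\oplus H_m\oplus\bigoplus_{I\in\mathcal{S}_r(A)}A/I .
\]
Let $B:=A\oplus J$ be the trivial extension of $A$ by $J:=W^{(\N)}$, so that $J^2=0$.

Let $M$ be a $B$-module of type $\FP_j$ with $j\geq 2$, and put $N:=M/JM$. Let $F=(F_j\to\cdots\to F_0)$ be a minimal presentation of $M$ as in \eqref{subsec:FPn}, and put $\overline{F}:=F/JF$. The matrices of $F$ involve only finitely many of the copies of $W$. Any other copy gives a direct summand $\overline{F}\otimes_AW$ of the complex $F$. So $\overline{F}\otimes_AW$ is exact in degrees $1,\dots,j-1$. Since $A$ is a summand of $W$, the complex $\overline{F}$ is a minimal presentation of $N$, and
\[
\Tor^A_i(N,W)=0\qquad(1\leq i\leq j-1).
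\]
By Lemma \ref{lem:serre}, the module $N$ is an $r$-th syzygy.

If $N$ is free, then so is $M$. Indeed, minimality gives that $\overline{F}_1\to\overline{F}_0$ is zero. Then $\overline{F}_2\to\overline{F}_1$ is onto, and $F_1=0$ by Nakayama's Lemma.

Suppose that $M$ is generated by $r$ elements. If $N$ were not free, its rank would be less than $r$, contrary to Lemma \ref{lem:serre}. This proves (ii).

Suppose now that $j=n$. As $N$ is an $r$-th syzygy, $p:=\pd_AN\leq m-r=n-1$. The module $H_m$ has nonzero socle. If $p\geq 1$, then the last differential of the minimal resolution of $N$, tensored with $H_m$, is not injective. This gives $\Tor^A_p(N,H_m)\neq 0$, a contradiction. So $N$ and $M$ are free.

Finally, for $i\geq 1$ we have $\Tor^A_i(\Omega^rk,B)\cong\Tor^A_{i+r}(k,H_m)^{(\N)}$. By \eqref{eq:cech}, this is nonzero exactly when $i=n-1$. Lemma \ref{lem:extended}, with $\cc=0$, shows that $\Omega^rk\otimes_AB$ is of type $\FP_{n-1}$ and has infinite projective dimension.
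\end{proof}

The last example of this section corresponds to $n=\infty$.

\subsection{Theorem.}\label{theo:infinite}
Let $r\geq 1$. There is a local domain $R$ containing $k$ with the following properties:
\begin{enumerate}[(i)]
\item $\pd(\FP_j(R))=\infty$ for every integer $j\geq 0$, while $\pd(\FP_\infty(R))=1$.
\item Every finitely presented torsion-free $R$-module of rank at most $r$ is free.
\end{enumerate}

\begin{proof}
Let $A:=\bigcup_tA_t$. It is faithfully flat over each $A_t$, and every finitely presented $A$-module is extended from some $A_t$. So $A$ is a coherent local domain whose finitely presented modules have finite projective dimension.

Let $Q_0$ be the injective hull of $k$ over $A$; it is a torsion module. A surjection from a free module $F$ onto $Q_0$ extends to $K\otimes_AF$, by injectivity. The kernel $E_0$ of the extended map is torsion-free and satisfies $(K\otimes_AE_0)/E_0\cong Q_0$. For every finitely presented $A$-module $N$, we have
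\begin{equation}\label{eq:dual}
\Tor^A_i(N,Q_0)\cong\Hom_A(\Ext^i_A(N,A),Q_0).
\end{equation}
As $\Ext^i_A(N,A)$ is finitely generated, this group vanishes only if $\Ext^i_A(N,A)=0$. We define
\[
E:=E_0\oplus\bigoplus_{I\in\mathcal{S}_{r+1}(A)}I,\qquad R:=R(A,E).
\]

Let $L$ be a finitely presented torsion-free $R$-module, and write $\overline{L}\cong N_t\otimes_{A_t}A$ with $N_t$ finitely generated over $A_t$. By Theorem \ref{theo:dictionary}, \eqref{eq:KI} and faithful flatness, $N_t$ satisfies the hypothesis of Lemma \ref{lem:serre} with $s=r+1$. Statement (ii) now follows as in Theorem \ref{theo:domains}.

If $L$ is of type $\FP_\infty$, then $\Ext^i_A(\overline{L},A)=0$ for all $i\geq 1$, by \eqref{eq:dual}. Since $\overline{L}$ has finite projective dimension, it is free, and hence so is $L$. Thus $\pd(\FP_\infty(R))\leq 1$. The module $R/x_1R$ shows that equality holds.

Finally, let $j\geq 1$ and $m:=j+r+1$. Put $C:=A/(x_1,\dots,x_m)$ and $N:=\Omega^rC$, so that $\pd_AN=j+1$. For $i\geq 1$ we have
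\[
\Tor^A_i(N,R)\cong\Tor^A_{i+r}(C,E_0)^{(\N)}\cong\Tor^A_{i+r+1}(C,Q_0)^{(\N)} .
\]
Since $\Ext^l_A(C,A)=0$ for $l\neq m$, this vanishes for $i\neq j$ by \eqref{eq:dual}. By Lemma \ref{lem:extended}(i), the module $N\otimes_AR$ is of type $\FP_j$ and has projective dimension at least $j$. As $j$ is arbitrary and the classes $\FP_j(R)$ decrease, (i) follows.
\end{proof}

\section{Costa's conjectures and $n$-hereditary categories}\label{sec:applications}

We return to the problems of the Introduction. In the first statement, a condition involving the index $-1$ is to be omitted.

\subsection{Corollary.}\label{corol:first}
Costa's first conjecture holds. That is, for all $n,d\geq 0$ there is a commutative $(n,d)$-ring which is neither an $(n-1,d)$-ring nor an $(n,d-1)$-ring. If $n\geq 2$, it can be chosen local, and if moreover $d\geq 1$, it can be chosen to be a local domain.

\begin{proof}
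For $n\geq 2$, apply Theorem \ref{theo:domains} if $d\geq 1$, and Theorem \ref{theo:d=0} if $d=0$. The cases $n\leq 1$ are among those already known \cite{Costa,Mahdou}; see also \cite[\S 0]{KM02}.
\end{proof}

\subsection{Corollary.}\label{corol:second}
Costa's second conjecture fails for all $n\geq 2$ and $d\geq 0$. More precisely, for each $r\geq 1$ there is a local ring, which is a domain if $d\geq 1$, such that:
\begin{enumerate}[(i)]
\item every module of type $\FP_n$ generated by $r$ elements has projective dimension at most $d$;
\item some module of type $\FP_n$ has infinite projective dimension.
\end{enumerate}
Furthermore, there is a weak $(2,1)$-domain which is not an $(n,d)$-ring for any $n$ and $d$.

\begin{proof}
Apply Theorem \ref{theo:domains} or Theorem \ref{theo:d=0} with $n+1$ in place of $n$; in their proofs, the module in (ii) is the one extended from $\Omega^rk$. For the last assertion, apply Theorem \ref{theo:infinite}.
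\end{proof}

\subsection{Corollary.}\label{corol:DKM}
There is a local domain in which every finitely presented ideal is principal, and which is not $n$-coherent for any $n$. Hence the problem of Dobbs, Kabbaj and Mahdou has a negative answer for every $n\geq 2$.

\begin{proof}
Let $R$ be as in Theorem \ref{theo:infinite}. For $n\geq 2$, an ideal of type $\FP_{n-1}$ is principal, and hence of type $\FP_n$. On the other hand, $\FP_n(R)\neq\FP_\infty(R)$ for every $n$, since the two classes have different projective dimensions.
\end{proof}

\subsection{}\label{subsec:BOPP}
For a ring $R$ and $j\geq 1$, the classes of \emph{$\FP_j$-injective} and \emph{$\FP_j$-flat} modules are
\begin{align*}
\mathcal{I}_j(R)&:=\{X\mid\Ext^1_R(F,X)=0\text{ for all }F\in\FP_j(R)\},\\
\mathcal{F}_j(R)&:=\{X\mid\Tor^R_1(X,F)=0\text{ for all }F\in\FP_j(R)\}.
\end{align*}
The category of $R$-modules is \emph{$j$-hereditary} in the sense of \cite[Def.~4.2]{BOPP} when $\pd(\FP_j(R))\leq 1$. By \cite[Cor.~2.12 and Thm.~2.13]{BOPP}, this holds if and only if $\mathcal{I}_j(R)$ is a torsion class, and if and only if $\mathcal{I}_j(R)$ is a $1$-tilting class. For $j\geq 2$, by \cite[Thm.~3.14]{BOPP}, it also holds if and only if $\mathcal{F}_j(R)$ is a torsion-free class, and if and only if $\mathcal{F}_j(R)$ is a $1$-cotilting class.

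Combining these equivalences with the case $d=1$ of Theorem \ref{theo:domains}, we obtain the following.

\subsection{Corollary.}\label{corol:hereditary}
For every $n\geq 2$ there is a local domain $R$ such that, for each $j\geq 1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $j\geq n$.
\item The category of $R$-modules is $j$-hereditary.
\item $\mathcal{I}_j(R)$ is a torsion class.
\item $\mathcal{I}_j(R)$ is a $1$-tilting class.
\end{enumerate}
For $j\geq 2$, they are also equivalent to $\mathcal{F}_j(R)$ being a torsion-free class, and to its being a $1$-cotilting class.

\subsection{Remark.}
Theorem \ref{theo:infinite} also rules out a Baer criterion for $\FP_j$-injectivity when $j\geq 2$, even one which allows any fixed number $r$ of generators. Over the domain $R$ constructed there, the modules of type $\FP_j$ generated by $r$ elements have projective dimension at most $1$. So their right $\Ext^1$-orthogonal class is closed under quotients. The class $\mathcal{I}_j(R)$ is not closed under quotients, by \cite[Prop.~2.11]{BOPP}, and is therefore strictly smaller.

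\end{document}
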